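\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{\mathcal{C}}

\title{An Inductive Proof of the Middle Levels Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The middle levels theorem says that for every $n\geq 1$, the bitstrings of
weight $n$ or $n+1$ induce a Hamiltonian subgraph of the $(2n+1)$-dimensional
hypercube. We prove it by a direct induction on~$n$: a Hamilton cycle for $n-1$
is prefixed with~$10$, and the missing vertices are inserted as disjoint
detours. Unlike the earlier short proofs, the argument needs no trees, no
classification of the cycles of a 2-factor, and no auxiliary graph whose
connectivity has to be shown.
\end{abstract}

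\section{Introduction}

Symmetry is expected to force long cycles in a graph, and Lov\'asz~\cite{Lov70}
asked whether every connected vertex-transitive graph has a Hamilton path. Even
concrete cases of this question can be hard. A famous one concerns the
graph~$G_n$ on the bitstrings of length $2n+1$ and weight (number of~1s) $n$
or~$n+1$, in which two strings are adjacent if they differ in one position.
Havel~\cite{Hav83} and Buck and Wiedemann~\cite{BW84} conjectured that $G_n$ is
Hamiltonian. This \emph{middle levels conjecture} remained open for three
decades, until M\"utze settled it.

\begin{theorem}[\cite{Mut16}]
\label{thm:main}
The graph $G_n$ has a Hamilton cycle for every $n\geq 1$.
\end{theorem}

Gregor, M\"utze and Nummenpalo~\cite{GMN18} cut the proof from 40 pages to~12,
and M\"utze~\cite{Mut24} condensed their approach into a two-page `book proof',
the simplest one known to us. Both proofs construct a 2-factor of~$G_n$,
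identify its cycles with plane trees, find 6-cycles that join pairs of cycles
without interfering with one another, and show that the resulting auxiliary
graph on plane trees is connected.

Here we obtain a Hamilton cycle of~$G_n$ directly from one of~$G_{n-1}$. Such an
induction has been tried without success, as Gowers reports~\cite{Gow17}, and an
easy one has been considered unlikely~\cite[Section~1]{GMM23}. It removes the
global part of the earlier proofs. The cycle lemma, the plane trees, the
coprimality argument that classifies the cycles in~\cite{Mut24}, and the
auxiliary graph with its connectivity proof all disappear. Every remaining piece
is attached directly to the one cycle supplied by induction, at a place of its
own, so the attachments cannot interfere. In exchange, the induction hypothesis
prescribes some edges of the cycle. The counting and algorithmic results
mentioned in~\cite{GMN18} are not pursued here.

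The local ingredients come from earlier work, although we prove everything we
need about them. Our paths $P(x)$ are segments of the 2-factor used
in~\cite{GMN18,Mut24}, a union of two lexical matchings of Kierstead and
Trotter~\cite{KT88}. We describe them by the bracket matching of Greene and
Kleitman~\cite{GK76}. The map $1u0v\mapsto u1v0$ in Section~\ref{sec:cycles} is
the tree rotation of~\cite{GMN18,Mut24}, and choosing between the two detours in
Section~\ref{sec:proof} amounts to switching along one of the 6-cycles of those
papers. M\"utze and Weber~\cite{MW12} built 2-factors of~$G_n$ by an induction
that adds two coordinates at a time. What appears to be new is an induction on
the Hamilton cycle itself.

\subsection{Description of the Hamilton cycle}

Prefixing a Hamilton cycle of~$G_{n-1}$ with~$10$ gives a cycle through all
vertices of~$G_n$ that begin with~$10$. We split the other vertices into
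four-vertex paths $Y(w)=(110w,010w,011w,001w)$, one for each Dyck word~$w$ of
length $2n-2$, and a family~$\cC_n$ of cycles. Each $Y(w)$ is inserted next to
the vertex~$101w$, either alone or together with one cycle of~$\cC_n$. Finally,
the coordinates are shifted cyclically to prepare for the next step. For
example, before this shift the 6-cycle $G_1=(100,110,010,011,001,101)$ has
become
\begin{gather*}
10100,\ \underbrace{11100,01100,01101,00101,00111,00011,01011,01001,11001,11000}_{\text{the only cycle of }\cC_2},\\
\underbrace{11010,01010,01110,00110}_{Y(10)},\ 10110,10010,10011,10001,10101.
\end{gather*}

\subsection{Proof outline}

Section~\ref{sec:prelim} recalls Dyck words and bracket matching. We partition
$G_n$ into paths in Section~\ref{sec:paths}, link some of them into the
cycles~$\cC_n$ in Section~\ref{sec:cycles}, and carry out the induction in
Section~\ref{sec:proof}.

\section{Preliminaries}
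\label{sec:prelim}

\textbf{\textit{Dyck words.}}
Read 1 as an opening bracket and 0 as a closing bracket, and match brackets in
the usual way. A \emph{Dyck word} is a bitstring, possibly empty, in which all
bits are matched. Let $D$ be the set of Dyck words, and $D_n$ the set of those
of length~$2n$. A nonempty Dyck word can be written in exactly one way as $1u0v$,
and in exactly one way as $u1v0$, with $u,v\in D$. For a path or cycle~$H$, we
write $10\circ H$ for the result of prefixing each of its vertices with~$10$.

\medskip\noindent
\textbf{\textit{Unmatched bits.}}
In any bitstring, the unmatched 0s precede the unmatched 1s, and deleting the
unmatched bits cuts the string into Dyck words. In a vertex of~$G_n$ the numbers
of unmatched 0s and~1s differ by one. So the vertices of~$G_n$ are the strings
of length $2n+1$ of the form
\begin{equation}
\label{eq:vertex}
u_0\,0\,u_1\cdots 0\,u_h\;b\;v_h\,1\cdots v_1\,1\,v_0
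\qquad (h\geq 0,\ \ u_i,v_i\in D,\ \ b\in\{0,1\}).
\end{equation}
This representation is unique, as the $2h+1$ displayed bits are the unmatched
ones.

\section{Properties of the paths}
\label{sec:paths}

A word $x\in D_n$ has \emph{gaps} $t=0,\ldots,2n$, where gap~$t$ follows the
first $t$~bits. A matched pair \emph{spans} a gap if it has one bit on each side
of it. Let $x[t,b]$ be obtained from~$x$ by complementing both bits of every
pair that spans gap~$t$, and inserting the bit~$b$ into this gap. For example,
$x=110100$ gives $x[2,b]=00b1101$. Define
\[
P(x):=\big(x[0,1],\,x[0,0],\ x[1,1],\,x[1,0],\ \ldots,\ x[2n,1],\,x[2n,0]\big).
\]

\begin{proposition}
\label{prop:paths}
Let $n\geq 1$.
\begin{enumerate}[label=(\roman*),nosep]
\item The sequences $P(x)$, $x\in D_n$, are paths that partition the vertex set
of~$G_n$.
\item If $x=1u0v$ with $u,v\in D$, then
$P(x)=(1x,\ 01u0v,\ 01u1v,\ 00u1v,\ \ldots,\ x0)$.
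\item If $n\geq 2$ and $w\in D_{n-1}$, then $P(10w)$ consists of
$Y(w):=(110w,010w,011w,001w)$ followed by $10\circ P(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs spanning a gap are nested. Displaying these pairs and marking the gap
by a bar, we see that Dyck words with a chosen gap correspond bijectively to
expressions
\[
u_0\,1\,u_1\cdots 1\,u_h\mid v_h\,0\cdots v_1\,0\,v_0
\qquad (h\geq 0,\ \ u_i,v_i\in D).
\]
For such an expression, $x[t,b]$ is the string~\eqref{eq:vertex}. Hence
$(x,t,b)\mapsto x[t,b]$ is a bijection onto the vertex set of~$G_n$.

Clearly $x[t,1]$ and $x[t,0]$ are adjacent. Now compare $x[t,0]$ with
$x[t+1,1]$. The pair containing bit $t+1$ of~$x$ is the only one that spans
exactly one of the gaps $t$ and~$t+1$. So the two strings agree outside the three
positions occupied by this pair and the inserted bit. In these positions they
read $010$ and~$011$ if bit $t+1$ of~$x$ is a~1, and $001$ and~$101$ if it is
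a~0. Thus they are adjacent, which proves~(i).

Parts (ii) and (iii) are read off from the definition: we have $x[0,b]=bx$,
$x[1,b]=0bu1v$ and $x[2n,b]=xb$, and $(10w)[t+2,b]$ is $w[t,b]$ prefixed
with~$10$.
\end{proof}

\section{Properties of the cycles}
\label{sec:cycles}

For $n\geq 2$, let $X_n$ be the set of words in~$D_n$ that begin with~$11$.

\begin{proposition}
\label{prop:cycles}
Edges of~$G_n$, called \emph{links}, can be added to the paths $P(x)$,
$x\in X_n$, to form a family~$\cC_n$ of disjoint cycles, each of which contains
a link $\{110u0v0,\,111u0v0\}$ with $u,v\in D$.
\end{proposition}

\begin{proof}
A word in~$X_n$ begins with $111$ or with~$110$. Accordingly, define
$\varphi\colon X_n\to X_n$ by
\[
\varphi(1u0v):=u1v0\ \text{ if $u$ begins with $11$},\qquad\quad
\varphi(110u0v):=11u0v0,
\]
where $u,v\in D$. Every word of~$X_n$ has the form $u1v0$ with $u$ either
beginning with~$11$ or empty. The first rule produces all words of the first
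kind, and the second rule all words of the second kind, so $\varphi$ is a
permutation. Under both rules, the last vertex~$x0$ of~$P(x)$ differs in one bit
from the first vertex $1\varphi(x)$ of $P(\varphi(x))$. Linking these two
vertices for every $x\in X_n$ yields disjoint cycles. The first rule decreases
the number of leading~1s, so every cycle of~$\varphi$ uses the second rule at
least once, and this gives a link of the required form.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on~$n$ that $G_n$ has a Hamilton cycle containing the paths
\begin{equation}
\label{eq:hyp}
(1u0v0,\ 1u1v0,\ 0u1v0)\qquad\text{for all $u,v\in D$ with $|u|+|v|=2n-2$.}
\end{equation}
For $n=1$, take the cycle $(100,110,010,011,001,101)$.

Let $n\geq 2$, and let $H$ be such a cycle in~$G_{n-1}$. By
Proposition~\ref{prop:paths}\,(i) and~(iii), the paths $10\circ P(w)$,
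$w\in D_{n-1}$, cover the same vertices as $10\circ H$, and so the vertex set
of~$G_n$ is partitioned by
\[
\text{the cycle }10\circ H,\qquad
\text{the paths }Y(w)\text{ for }w\in D_{n-1},\qquad
\text{the cycles of }\cC_n.
\]
For each $w\in D_{n-1}$, write $w=u1v0$ with $u,v\in D$, and put $z:=u0v0$. The
strings $w$ and~$z$ differ in one bit, and each determines the other.
By~\eqref{eq:hyp} for $n-1$, the cycle $10\circ H$ contains the pairwise disjoint
paths
\[
T(w):=(101z,\ 101w,\ 100w),\qquad w\in D_{n-1}.
\]
Using Proposition~\ref{prop:cycles}, choose for each cycle $C\in\cC_n$ one
word~$w$ such that $\{110z,111z\}$ is a link of~$C$. Different cycles get
different words, because they are disjoint. If $w$ was chosen for~$C$, replace
$T(w)$ by the detour
\[
(101z,\ \underbrace{111z,\ldots,110z}_{C\text{ without this link}},\
\underbrace{110w,010w,011w,001w}_{Y(w)},\ 101w,\ 100w).
\]
If $w$ was not chosen, replace $T(w)$ by the detour
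\[
(101z,\ 101w,\ \underbrace{001w,011w,010w,110w}_{Y(w)\text{ reversed}},\ 100w).
\]
Each detour is a path that has the same ends as~$T(w)$ and still visits~$101w$.
Every path~$Y(w)$ and every cycle of~$\cC_n$ is inserted exactly once, so the
result is a Hamilton cycle of~$G_n$.

This cycle contains all paths $P(x)$ with $x\in X_n$ and all paths~$Y(w)$, and
hence the first three edges of $P(x)$ for every $x\in D_n$. By
Proposition~\ref{prop:paths}\,(ii), it therefore contains $(01u0v,\,01u1v,\,00u1v)$
for all $u,v\in D$ with $|u|+|v|=2n-2$. Moving the first bit of every vertex to
the end is an automorphism of~$G_n$ that turns these paths into the
paths~\eqref{eq:hyp}. This completes the induction.
\end{proof}

\end{document}
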